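# Convergence of balanced Gaussian quasi-score random fields for ARCH(∞) processes with slowly decaying weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies Gaussian quasi-likelihood estimation of a stationary ARCH(∞) process whose weights decay like $j^{-1-d}$. The known central limit theorems require $d>1/2$, because the unobserved past biases the quasi-score. We re-weight the quasi-score so that the partial sums of its weights stay small, and then minimize its squared norm. The resulting estimator of the weight parameters is asymptotically normal at rate $\sqrt n$ for every $d>0$. It needs only ergodicity and the fractional moment of the process already used for consistency. No mixing condition is imposed, and the intercept may vanish. When the intercept is bounded away from zero, the asymptotic covariance is that of the infeasible estimator based on the infinite past. For power-law weights with a finite fourth moment, we also locate where the usual truncated estimator breaks down: at $d=1/2$ for the intercept, and at $d=1/4$ for the other parameters.

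## 1. Introduction

Let $(y_t)_{t\in\mathbb Z}$ be a stationary solution of the ARCH(∞) equation
$$
y_t=\sigma_t\eta_t,\qquad \sigma_t^2=\omega_0+\sum_{j\ge1}\psi_j(\zeta_0)\,y_{t-j}^2. \tag{1.1}
$$
The model has the following components:

- an unknown parameter $\theta=(\omega,\zeta)\in\Theta=[\omega_-,\omega_+]\times Z$, where $\omega_-\ge0$ and $Z\subset\mathbb R^p$ is compact;
- a true value $\theta_0=(\omega_0,\zeta_0)\in\Theta$, with $\zeta_0$ interior to $Z$;
- known weight functions $\psi_j\ge0$, of order $j^{-1-d}$ in the cases of interest;
- i.i.d. noise $(\eta_t)$ whose law is not specified.

We observe $y_1,\dots,y_n$ and nothing before time 1. Our objective is to estimate $\zeta_0$ at rate $\sqrt n$, however small $d>0$ is.

Hyperbolic weights were introduced to describe the persistence of volatility [1, 8], and fitted values of $d$ are often below $1/2$. The standard estimator is the Gaussian quasi maximum likelihood estimator (GQMLE), computed with the series in (1.1) cut off at $j=t-1$. The omitted part,
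$$
r_t=\sum_{j\ge t}\psi_j(\zeta_0)\,y_{t-j}^2, \tag{1.2}
$$
is of order $t^{-d}$ when the variance is finite. It adds a term of order $n^{1-d}$ to a quasi-score whose fluctuation is of order $\sqrt n$.

Robinson and Zaffaroni [18] proved consistency of the GQMLE when $E|y_0|^{2\rho}<\infty$ for some $\rho>1/(1+d)$. Their central limit theorem needs $d>1/2$ and the stronger moment $\rho>4/(2d+3)$. The same decay threshold appears in Bardet and Wintenberger [2]. Later work has relaxed moment conditions [13] and allowed asymmetry [19]; to our knowledge it has not crossed this threshold. The Whittle estimator of Giraitis and Robinson [11] does not need fast decay. However, it requires a finite eighth moment, which excludes the integrated models, and it does not in general attain the covariance of the GQMLE. We know of no $\sqrt n$-consistent estimator for $d\le1/2$ under the conditions that give consistency.

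Our starting point is an idea of Masuda [15], developed for Lévy driven stochastic differential equations. He keeps the Gaussian quasi-score, which is built from the first two conditional moments alone, re-weights it, and defines the estimator through the random field given by minus its squared norm. The estimating function then need not be a gradient, and general predictable weights are allowed [15, Remark 4.1].

We use this freedom to choose predictable weights that are the increments of a slowly growing process. Summation by parts then removes every sequence of bounded variation from the residuals, in particular $\omega_0+r_t$. The weights also converge to the optimal ones, by the ergodic theorem alone.

Several ingredients have precedents.

- Subtracting a multiple of the nuisance score is Neyman's orthogonalization [16].
- Predictable centering is used in [20], and filtered instruments in [17]. Weights built by feedback to cancel a bias appear in [7].
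- The regularizing constant $\varepsilon$ below follows [3].
- The moment and identification arguments of Section 4.1 are adapted from [4, 18].

Section 2 defines the estimator and states the results. Section 3 proves a model-free theorem on the weights. Section 4 proves the main result, and Section 5 treats the truncated GQMLE. We use the following notation:

- $A\lesssim B$ means $A\le CB$ for a nonrandom constant $C$;
- $\|\cdot\|_a$ is the $L^a(P)$ norm, and $v^{\otimes2}=vv^\top$;
- $[x]_K$ is the projection of $x\in\mathbb R^p$ onto the closed centered ball of radius $K$;
- $\to^p$ and $\to^{\mathcal L}$ denote convergence in probability and in law;
- sums over $t$ run from $1$ to $n$ unless stated otherwise.

## 2. Gaussian quasi-likelihood estimation

Put $\mathcal F_t=\sigma(y_s,\eta_s:s\le t)$. The complete and the truncated variance filters are
$$
s_t(\theta)=\omega+\sum_{j\ge1}\psi_j(\zeta)y_{t-j}^2,\qquad 
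\tilde s_t(\theta)=\omega+\sum_{j=1}^{t-1}\psi_j(\zeta)y_{t-j}^2 .
$$
Thus $\sigma_t^2=s_t(\theta_0)=\tilde s_t(\theta_0)+r_t$.

### 2.1. Assumptions

**Assumption 2.1 (Noise and stationarity).** $E\eta_0^2=1$ and $\kappa:=\operatorname{Var}(\eta_0^2)\in(0,\infty)$. The sequence $(y_t,\eta_t)$ is strictly stationary and ergodic, $0<\sigma_t^2<\infty$ a.s., and $\eta_t$ is independent of $\mathcal F_{t-1}$.

**Assumption 2.2 (Weights).** Each $\psi_j$ is of class $C^2$ on an open set containing $Z$.

(a) For some $d_*>0$,
$$
\sup_{\zeta\in Z}\psi_j(\zeta)+\sum_{i\ge j}|\psi_{i+1}(\zeta_0)-\psi_i(\zeta_0)|\lesssim j^{-1-d_*}.
$$

(b) For every $\delta>0$ there is a neighborhood of $\zeta_0$ on which, uniformly in $j$,
$$
\psi_j(\zeta)\gtrsim j^{-\delta}\psi_j(\zeta_0),\qquad |\partial_\zeta^k\psi_j(\zeta)|\lesssim j^{\delta}\psi_j(\zeta_0)\quad(k=0,1,2).
$$

For decreasing weights, the sum in (a) equals $\psi_j(\zeta_0)$ and adds no restriction.

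**Assumption 2.3 (Moments).** $E|y_0|^{2\rho}<\infty$ for some $\rho\in(1/(1+d_*),1]$.

**Assumption 2.4 (Identifiability).** If $\psi_j(\zeta)=\psi_j(\zeta_0)$ for all $j$, then $\zeta=\zeta_0$. The vectors $\partial_\zeta\psi_j(\zeta_0)$, $j\ge1$, span $\mathbb R^p$.

### 2.2. Asymptotics: Main results

Fix $\varepsilon\ge0$ with $\varepsilon+\omega_->0$. The natural choice is $\varepsilon=0$ when $\omega_->0$. A positive $\varepsilon$ serves to include $\omega_0=0$. Let $\tilde\theta_n=(\tilde\omega_n,\tilde\zeta_n)$ be a measurable minimizer over $\Theta$ of $\sum_t\tilde\ell_t(\theta)$, where
$$
\tilde\ell_t(\theta)=\frac{y_t^2+\varepsilon}{\tilde s_t(\theta)+\varepsilon}+\log\{\tilde s_t(\theta)+\varepsilon\}.
$$
For $\varepsilon=0$ this is the truncated GQMLE. We use it only as a pilot, and need no rate for it.

Let $\theta_1^*\in\Theta$ be fixed and $\theta_t^*=\tilde\theta_{t-1}$ for $t\ge2$. One may equally recompute the pilot only when $t-1$ is a power of two. Put
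$$
w_t=\{\varepsilon+\tilde s_t(\theta_t^*)\}^{-2},\qquad x_t=\partial_\zeta\tilde s_t(\theta_t^*).
$$
Choose positive sequences $\lambda=\lambda_n$ and $K=K_n$ with
$$
\lambda_n\to0,\qquad K_n\to\infty,\qquad \frac{K_n}{\lambda_n\sqrt n}\to0. \tag{2.1}
$$
For example, $\lambda_n=n^{-1/4}$ and $K_n=n^{1/8}$ work for every $d_*$ and $\rho$. Define recursively
$$
b_1=0,\qquad W_t=w_t([x_t]_K-b_t),\qquad b_{t+1}=b_t+\lambda W_t. \tag{2.2}
$$
The weights $W_t$ are $\mathcal F_{t-1}$-measurable. The *balanced quasi-score* and its contrast are
$$
\mathbb G_n(\zeta)=\sum_tW_t\Big(y_t^2-\sum_{j=1}^{t-1}\psi_j(\zeta)y_{t-j}^2\Big),\qquad 
\mathbb M_n(\zeta)=-\frac1n|\mathbb G_n(\zeta)|^2 .
$$
No intercept appears in the residual. Let $\hat\zeta_n$ be a maximizer of $\mathbb M_n$ over $Z$, chosen measurably as one closest to $\tilde\zeta_n$.

To describe the limit, write
$$
N_t=\varepsilon+\sigma_t^2,\quad \bar w_t=N_t^{-2},\quad X_t=\partial_\zeta s_t(\theta_0),\quad \nu_t=\sigma_t^2(\eta_t^2-1),
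$$
$$
\bar b=\frac{E[\bar w_0X_0]}{E\bar w_0},\quad \bar W_t=\bar w_t(X_t-\bar b),\quad 
\Gamma=E[\bar w_0(X_0-\bar b)^{\otimes2}],\quad V=\kappa E[\sigma_0^4\bar W_0^{\otimes2}].
$$
The empirical counterparts of the last two matrices are
$$
\hat\Gamma_n=-\frac1n\partial_\zeta\mathbb G_n(\hat\zeta_n),\qquad 
\hat V_n=\frac1n\sum_tW_t^{\otimes2}\{y_t^2-\tilde s_t(\theta_t^*)\}^2 .
$$

**Theorem 2.5.** *Suppose Assumptions 2.1–2.4 and (2.1). Then $\Gamma$ and $V$ are finite and positive definite, and*
$$
\sqrt n(\hat\zeta_n-\zeta_0)=\Gamma^{-1}\frac1{\sqrt n}\sum_t\bar W_t\nu_t+o_p(1)\ \to^{\mathcal L}\ \mathcal N_p(0,\Gamma^{-1}V\Gamma^{-1}). \tag{2.3}
$$
*Moreover, $\hat\Gamma_n\to^p\Gamma$ and $\hat V_n\to^pV$. The random fields*
$$
\mathbb Z_n(u)=\exp\{\mathbb M_n(\zeta_0+n^{-1/2}u)-\mathbb M_n(\zeta_0)\}
$$
*converge in law, uniformly on compact sets, to $\exp\{2\Delta^\top\Gamma u-|\Gamma u|^2\}$ with $\Delta\sim\mathcal N_p(0,V)$.*

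When $\varepsilon=0$ we have $V=\kappa\Gamma$, and $\Gamma$ is the Schur complement of the $\omega$-entry in
$$
J=E[\sigma_0^{-4}\{\partial_\theta s_0(\theta_0)\}^{\otimes2}].
$$
The covariance in (2.3) is then the $\zeta$-block of $\kappa J^{-1}$. The matrix $\kappa J^{-1}$ is the usual covariance of the GQMLE computed from the infinite past, so nothing is lost asymptotically by not observing that past.

With a higher moment the same holds for the intercept. Put
$$
\hat\mu_n=\frac1n\sum_ty_t^2,\qquad \hat r_t=\hat\mu_n\sum_{j\ge t}\psi_j(\hat\zeta_n),\qquad
\hat\omega_n=\frac{\sum_tw_t\{y_t^2-\sum_{j<t}\psi_j(\hat\zeta_n)y_{t-j}^2-\hat r_t\}}{\sum_tw_t}.
$$

**Corollary 2.6.** *In Theorem 2.5 let $\varepsilon=0$. Suppose that for some $d\in(0,1)$ and $a\in(1,2]$ with $1/a<d+1/2$,*
$$
|\psi_{j+1}(\zeta_0)-\psi_j(\zeta_0)|\lesssim j^{-2-d},\qquad E|y_0|^{2a}<\infty .
$$
*Then $\sqrt n\{(\hat\omega_n,\hat\zeta_n)-\theta_0\}\to^{\mathcal L}\mathcal N_{p+1}(0,\kappa J^{-1})$.*

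The value $a=2$ is admissible for every $d>0$.

### 2.3. Discussion

#### 2.3.1. On the truncated GQMLE

The next result shows that the restriction $d>1/2$ in [18] cannot be removed for the truncated GQMLE itself.

**Theorem 2.7.** *Let $\psi_j(\zeta)=cj^{-1-d}$ with $\zeta=(c,d)\in Z\subset(0,\infty)^2$. Let $\varepsilon=0$, $0<\omega_-<\omega_0<\omega_+$ and $0<d_0\le1/2$. Suppose Assumption 2.1 and $\|\eta_0^2\|_2\sum_j\psi_j(\zeta_0)<1$. Let $y$ be the causal solution, for which $y_t$ is a function of $(\eta_s)_{s\le t}$ and $Ey_0^4<\infty$ [10]. Put $\mu=Ey_0^2$.*

*(a) If $d_0<1/2$, then*
$$
n^{d_0}(\tilde\omega_n-\omega_0)\to^p\frac{\mu c_0}{d_0(1-d_0)}.
$$
*If $d_0=1/2$, then $\sqrt n(\tilde\omega_n-\omega_0)$ is asymptotically normal with mean $4\mu c_0\neq0$.*

*(b) If $d_0>1/4$, then $\sqrt n(\tilde\zeta_n-\zeta_0)\to^{\mathcal L}\mathcal N_2(0,\kappa\Gamma^{-1})$.*

*(c) If $d_0\le1/4$, then*
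$$
\frac{n^{2d_0}}{\log n}(\tilde\zeta_n-\zeta_0)\to^p\frac{\mu^2c_0^2\,E\sigma_0^{-4}}{(1-2d_0)(1-d_0)^2}\,\Gamma^{-1}\binom01 .
$$

The first-order effect of truncation is thus absorbed entirely by the intercept. The second-order effect biases the estimate of $d$ upward, and it dominates the sampling error exactly when $d_0\le1/4$.

#### 2.3.2. On the range of application

Assumptions 2.2 and 2.4 hold for the weights of Theorem 2.7. They also hold for the fractional weights
$$
\sum_j\psi_jz^j=c\{1-(1-z)^d\},\qquad \psi_j=\frac{cd}{j}\prod_{i<j}\Big(1-\frac di\Big),
$$
on compact subsets of $\{c>0,\ 0<d<1\}$, with $c$ either free or fixed. Indeed, in both cases $\psi_j$ decreases in $j$ and is of order $j^{-1-d}$. The first two derivatives of $\log\psi_j$ are $O(\log(1+j))$, and $(c,d)\mapsto(\psi_1,\psi_2)$ is injective with nonsingular Jacobian.

Theorem 2.5 therefore covers the following known solutions, all causal and hence ergodic.

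- If $\omega_0>0$ and $\sum_j\psi_j<1$, there is a solution with finite variance [10]. Take $\rho=1$.
- If $\omega_0>0$ and $E|\eta_0|^{2\rho}\sum_j\psi_j^\rho<1$ for some $\rho<1$, there is a solution with $E|y_0|^{2\rho}<\infty$ [9]. This includes FIGARCH processes with infinite variance. Necessarily $\rho(1+d_0)>1$, so Assumption 2.3 holds when $d_*$ is close enough to $d_0$.
- If $\omega_0=0$, $c=1$, $d_0<1/2$ and $\kappa$ is small enough, the fractional model has long-memory solutions with finite fourth moment [12]. Take $\rho=1$ and $\varepsilon>0$.

We do not address the existence of stationary FIGARCH processes in general. We make no claim about the best rate for $\omega_0$ outside Corollary 2.6. Unlike [15], we do not prove convergence of moments.

## 3. Predictable weights with small partial sums

This section does not use the model. Let $(\bar w_t,X_t)$ be a stationary ergodic sequence in $(0,C_0]\times\mathbb R^p$ with $E[\bar w_0|X_0|]<\infty$, and put $\bar b=E[\bar w_0X_0]/E\bar w_0$. Let $(w_t,x_t)_{t\ge1}$ be any random sequence in $(0,C_0]\times\mathbb R^p$. Define $b_t$ and $W_t$ by (2.2), where $\lambda C_0\le1$.

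**Assumption 3.1 (Approximation).** For some $q\ge1$ and $c>0$,
$$
\frac1n\sum_t\big(|w_t-\bar w_t|+\bar w_t|x_t-X_t|\big)\to^p0,\qquad \frac1n\sum_tw_t|x_t|^{q+c}=O_p(1).
$$

**Theorem 3.2.** *(a) For all real numbers $a_1,\dots,a_n$,*
$$
\Big|\sum_tW_ta_t\Big|\le\frac K\lambda\Big(|a_n|+\sum_{t=2}^n|a_t-a_{t-1}|\Big).
$$
*(b) Under Assumption 3.1, if $\lambda\to0$, $n\lambda\to\infty$ and $K\to\infty$, then*
$$
\frac1n\sum_tw_t|b_t-\bar b|^q\to^p0 .
$$

*Proof.* (a) The recursion $b_{t+1}=(1-\lambda w_t)b_t+\lambda w_t[x_t]_K$ is a convex combination, so $|b_t|\le K$. Since $W_t=(b_{t+1}-b_t)/\lambda$ and $b_1=0$, summation by parts gives the claim.

(b) Consider any recursion $g_1=0$, $g_{t+1}=(1-\lambda w_t)g_t+\lambda w_tf_t$. Convexity gives
$$
|g_{t+1}|^q-|g_t|^q\le\lambda w_t(|f_t|^q-|g_t|^q).
$$
Summing over $t$ yields
$$
\sum_tw_t|g_t|^q\le\sum_tw_t|f_t|^q. \tag{3.1}
$$

Fix $K'>0$. Let $b_t'$ be defined by (2.2) with $K'$ in place of $K$, and put $\bar b'=E[\bar w_0[X_0]_{K'}]/E\bar w_0$. For $K\ge K'$, apply (3.1) with $f_t=[x_t]_K-[x_t]_{K'}$, which satisfies $|f_t|\le|x_t|1_{\{|x_t|>K'\}}$. This gives
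$$
\frac1n\sum_tw_t|b_t-b_t'|^q\le (K')^{-c}\,\frac1n\sum_tw_t|x_t|^{q+c}.
$$
Also $\bar b'\to\bar b$ as $K'\to\infty$. Since $b'_t$ and $\bar b'$ are bounded by $K'$, it suffices to prove, for fixed $K'$, that
$$
\frac1n\sum_t|b_t'-\bar b'|\to^p0. \tag{3.2}
$$

Put $U_t=w_t([x_t]_{K'}-\bar b')$ and $\bar U_t=\bar w_t([X_t]_{K'}-\bar b')$. Then $\bar U_t$ is bounded, stationary, ergodic and centered, and
$$
b'_{t+1}-\bar b'=(1-\lambda w_t)(b'_t-\bar b')+\lambda U_t .
$$
Fix $T>0$, let $L=\lceil T/\lambda\rceil$, and iterate $L$ times. The factor $\prod_{s<u<t}(1-\lambda w_u)$ multiplying $U_s$ lies in $[0,1]$ and is nondecreasing in $s$. Abel's inequality therefore gives, for $t>L$,
$$
|b_t'-\bar b'|\le2K'\exp\Big(-\lambda\sum_{s=t-L}^{t-1}w_s\Big)+\lambda\max_{k\le L}\Big|\sum_{s=t-k}^{t-1}U_s\Big|. \tag{3.3}
$$

Replacing $(w_s,U_s)$ by $(\bar w_s,\bar U_s)$ changes the average over $t$ of the right-hand side by at most a constant times
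$$
\lambda L\cdot\frac1n\sum_t\big(|w_t-\bar w_t|+\bar w_t|x_t-X_t|\big)=o_p(1).
$$
After this replacement, the right-hand side of (3.3) is stationary in $t$. By the ergodic theorem and bounded convergence, its expectation tends to $2K'\exp(-TE\bar w_0)$. The terms with $t\le L$ are bounded, and $L/n\to0$. Letting $T\to\infty$ proves (3.2). ∎

## 4. Proofs of Theorem 2.5 and Corollary 2.6

### 4.1. Preliminaries

Choose $d'\in(0,d_*)$ with $\rho(1+d')>1$, and put
$$
R_t=\sum_{s\le0}(t-s)^{-1-d'}y_s^2,\qquad t\ge1.
$$
Since $ER_1^\rho\lesssim\sum_jj^{-\rho(1+d')}<\infty$, the sequence $R_t$ is finite and decreases to $0$ a.s. By Assumption 2.2,
$$
|\partial_\theta^k(s_t-\tilde s_t)(\theta)|\lesssim R_t. \tag{4.1}
$$
This holds on all of $\Theta$ for $k=0$, and near $\theta_0$ for $k=1,2$. We also note that $EN_0^\rho<\infty$ and $N_t\ge\varepsilon+\omega_->0$.

Call an array $(f_{n,t})$ *moderate* if $n^{-1}\sum_t|f_{n,t}|^q=O_p(1)$ for every $q\ge1$. Call it *negligible* if these averages tend to $0$ in probability. By Hölder's inequality, products of moderate arrays are moderate, and such a product is negligible if one factor is.

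If $f_{n,t}$ is $\mathcal F_{t-1}$-measurable and $n^{-1}\sum_t|f_{n,t}|^2\to^p0$, then Lenglart's inequality [14, I.3.30] gives
$$
\frac1{\sqrt n}\sum_tf_{n,t}(\eta_t^2-1)\to^p0,\qquad\frac1n\sum_t|f_{n,t}|^2(\eta_t^2-1)^2\to^p0. \tag{4.2}
$$

**Lemma 4.1.** *For $k\le2$, the variable $\partial_\theta^ks_0(\theta_0)/N_0$ has moments of all orders. Let $\theta_{n,t}\in\Theta$ be random. Suppose that either $\max_{t\le n}|\theta_{n,t}-\theta_0|\to^p0$, or $\theta_{n,t}$ does not depend on $n$ and tends to $\theta_0$ a.s. Then the arrays*
$$
\frac{\partial_\theta^k\tilde s_t(\theta_{n,t})-\partial_\theta^ks_t(\theta_0)}{N_t}\quad(k=0,1,2),\qquad\frac{N_t}{\varepsilon+\tilde s_t(\theta_{n,t})}-1
$$
*are negligible.*

*Proof.* The numbers $\pi_0=(\varepsilon+\omega_0)/N_t$ and $\pi_j=\psi_j(\zeta_0)y_{t-j}^2/N_t$, $j\ge1$, form a probability distribution. Given $q\ge1$, put $\Xi_t=1+\sum_{j\ge1}j^\delta\pi_j$. Jensen's inequality with exponent $q/\rho$, followed by subadditivity of $x\mapsto x^\rho$, gives
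$$
\Xi_t^q\lesssim1+\Big(\sum_{j\ge1}j^{\delta q/\rho}\pi_j\Big)^\rho\lesssim1+\sum_{j\ge1}j^{\delta q-\rho(1+d_*)}|y_{t-j}|^{2\rho}.
$$
Hence $\Xi_t\in L^q$ for small $\delta>0$.

By Assumption 2.2(b), on a neighborhood $U$ of $\theta_0$ in $\Theta$,
$$
\frac{|\partial_\theta^ks_t(\theta)|}{N_t}\lesssim\Xi_t,\qquad
\frac{\varepsilon+s_t(\theta)}{N_t}\gtrsim\pi_0+\sum_{j\ge1}j^{-\delta}\pi_j\ge\frac1{\Xi_t},
$$
where the last step is again Jensen's inequality. This proves the moment claim. With (4.1) it also gives
$$
\sup_{\theta\in U}\frac{N_t}{\varepsilon+\tilde s_t(\theta)}\lesssim(1+R_1)\,\Xi_t. \tag{4.3}
$$

For a neighborhood $U'\subset U$ of $\theta_0$, put
$$
D_t(U')=\max_{k\le2}\sup_{\theta\in U'}\frac{|\partial_\theta^ks_t(\theta)-\partial_\theta^ks_t(\theta_0)|}{N_t}.
$$
This sequence is stationary, ergodic and $\lesssim\Xi_t$. The series defining $\partial_\theta^ks_t$ converge uniformly on $U$, so $ED_0(U')^q\to0$ as $U'$ shrinks to $\theta_0$.

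Whenever $\theta_{n,t}\in U'$, the first three arrays are $\lesssim R_t+D_t(U')$. In the first case this holds for all $t\le n$ with probability tending to one. In the second it holds a.s. for all but finitely many $t$. The ergodic theorem shows that these three arrays are negligible.

By (4.3), the array $N_t/\{\varepsilon+\tilde s_t(\theta_{n,t})\}$ is moderate. Up to sign, the last array is its product with the array for $k=0$. ∎

**Lemma 4.2.** *We have $\tilde\theta_n\to\theta_0$ a.s. The matrices $\Gamma$ and $V$ are finite and positive definite.*

*Proof.* Suppose that an absolutely convergent series $\sum_{j\ge1}e_jy_{t-j}^2$, with nonrandom coefficients, is a.s. constant. If $j$ were the first index with $e_j\ne0$, then $\eta_{t-j}^2$ would be $\mathcal F_{t-j-1}$-measurable, because $\sigma_{t-j}^2>0$. This contradicts $\kappa>0$, so all $e_j$ vanish.

By Assumption 2.4, it follows that $s_t(\theta)=\sigma_t^2$ a.s. only for $\theta=\theta_0$, and that $v^\top X_t$ is a.s. constant only for $v=0$. The latter gives positive definiteness. Finiteness follows from Lemma 4.1.

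Let $\ell_t$ be $\tilde\ell_t$ with $s_t$ in place of $\tilde s_t$. It is continuous in $\theta$ and bounded below by a constant, and $E\ell_0(\theta_0)<\infty$. With $v=N_0/\{\varepsilon+s_0(\theta)\}$,
$$
E\ell_0(\theta)-E\ell_0(\theta_0)=E[v-1-\log v]\in(0,\infty]\qquad(\theta\ne\theta_0).
$$
By monotone convergence, each $\theta\neq\theta_0$ has a neighborhood $B$ with $E\inf_B\ell_0>E\ell_0(\theta_0)$.

Since $\tilde s_t\le s_t$, (4.1) gives
$$
\tilde\ell_t(\theta)\ge\ell_t(\theta)-CR_t\quad(\theta\in\Theta),\qquad \tilde\ell_t(\theta_0)\le\ell_t(\theta_0)+C(1+\eta_t^2)R_t .
$$
The averages of both error terms tend to $0$ a.s. Cover the complement of any open neighborhood of $\theta_0$ by finitely many sets $B$, and apply the ergodic theorem on each. This proves consistency. ∎

**Lemma 4.3.** *For $q_1=2+\rho/8$,*
$$
\frac1n\sum_t|N_t(W_t-\bar W_t)|^{q_1}\to^p0.
$$

*Proof.* Put $u_t=N_t\sqrt{w_t}$. By Lemmas 4.1 and 4.2, $u_t-1$ and $(x_t-X_t)/N_t$ are negligible, and $x_t/N_t$ is moderate.

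Since $w_t-\bar w_t=\bar w_t(u_t^2-1)$, the first condition of Assumption 3.1 holds. The second holds with $q=2+\rho/4$ and $c=\rho/4$. To see this, write
$$
w_t|x_t|^{2+\rho/2}=u_t^2\,|x_t/N_t|^{2+\rho/2}\,N_t^{\rho/2}
$$
and use the Cauchy–Schwarz inequality with $EN_0^\rho<\infty$. Condition (2.1) implies $n\lambda\to\infty$. Theorem 3.2(b) and the boundedness of $w_t$ now give
$$
\frac1n\sum_t\big(\sqrt{w_t}\,|b_t-\bar b|\big)^q\to^p0. \tag{4.4}
$$

We have the decomposition
$$
N_t(W_t-\bar W_t)=(u_t^2-1)\frac{X_t-\bar b}{N_t}+u_t^2\,\frac{[x_t]_K-X_t}{N_t}-u_t\sqrt{w_t}\,(b_t-\bar b).
$$
The first term is negligible. So is the second, because
$$
|[x_t]_K-X_t|\le|x_t-X_t|+|X_t|1_{\{|X_t|>K\}}
$$
and $X_0/N_0$ has all moments. For the third, use (4.4) and Hölder's inequality, noting that $u_t$ is moderate and $q_1<q$. ∎

### 4.2. Proof of Theorem 2.5

*The quasi-score at the true value.* We have exactly
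$$
\mathbb G_n(\zeta_0)=\sum_tW_t\nu_t+\sum_tW_t(\omega_0+r_t). \tag{4.5}
$$
By (1.2) and Assumption 2.2(a),
$$
\sum_{t\ge1}|r_{t+1}-r_t|\le\sum_{s\le0}y_s^2\sum_{i\ge1-s}|\psi_{i+1}(\zeta_0)-\psi_i(\zeta_0)|\lesssim R_1 .
$$
Theorem 3.2(a) therefore bounds the last sum in (4.5) by $C(1+R_1)K/\lambda$. This is $o(\sqrt n)$ a.s. by (2.1).

Lemma 4.3 and (4.2), applied to $f_{n,t}=(W_t-\bar W_t)\sigma_t^2$, then give
$$
\Delta_n:=\frac{\mathbb G_n(\zeta_0)}{\sqrt n}=\frac1{\sqrt n}\sum_t\bar W_t\nu_t+o_p(1)\to^{\mathcal L}\mathcal N_p(0,V). \tag{4.6}
$$
The last step is the central limit theorem for stationary ergodic square-integrable martingale differences [5].

*The derivative.* We have
$$
-\frac1n\partial_\zeta\mathbb G_n(\zeta)=\frac1n\sum_t(N_tW_t)\Big(\frac{\partial_\zeta\tilde s_t(\omega_0,\zeta)}{N_t}\Big)^{\!\top}.
$$
Since $E\bar W_0=0$, we have $E[\bar W_0X_0^\top]=\Gamma$. Lemmas 4.1 and 4.3 and the ergodic theorem yield, for every sequence $\delta_n\to0$,
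$$
\sup_{|\zeta-\zeta_0|\le\delta_n}\Big|\frac1n\partial_\zeta\mathbb G_n(\zeta)+\Gamma\Big|\to^p0. \tag{4.7}
$$
Consequently, uniformly on compact sets of $u$,
$$
n^{-1/2}\mathbb G_n(\zeta_0+n^{-1/2}u)=\Delta_n-\Gamma u+o_p(1). \tag{4.8}
$$
This proves the convergence of $\mathbb Z_n$.

*The maximizer.* By (4.6) and (4.8), the continuous map
$$
u\mapsto u+\Gamma^{-1}n^{-1/2}\mathbb G_n(\zeta_0+n^{-1/2}u)
$$
sends the ball $\{|u|\le R\}$ into itself with probability arbitrarily close to one, if $R$ and then $n$ are large. Brouwer's theorem then gives a zero of $\mathbb G_n$ within $R/\sqrt n$ of $\zeta_0$.

On this event the maximizers of $\mathbb M_n$ are the zeros of $\mathbb G_n$. By the choice of $\hat\zeta_n$,
$$
|\hat\zeta_n-\zeta_0|\le2|\tilde\zeta_n-\zeta_0|+R/\sqrt n .
$$
Thus $\hat\zeta_n\to^p\zeta_0$ and $P[\mathbb G_n(\hat\zeta_n)=0]\to1$. Now (4.7) gives
$$
\Delta_n=\{\Gamma+o_p(1)\}\sqrt n(\hat\zeta_n-\zeta_0)+o_p(1),
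$$
which proves (2.3). It also gives $\hat\Gamma_n\to^p\Gamma$.

*The estimator of $V$.* Write
$$
W_t\{y_t^2-\tilde s_t(\theta_t^*)\}-\bar W_t\nu_t=(W_t-\bar W_t)\nu_t+N_tW_t\,\frac{\sigma_t^2-\tilde s_t(\theta^*_t)}{N_t}.
$$
The empirical mean square of the first term on the right tends to $0$ in probability by (4.2). That of the second does so by Lemmas 4.1 and 4.3 and Hölder's inequality, since $q_1>2$. The ergodic theorem gives $\hat V_n\to^pV$. ∎

### 4.3. Proof of Corollary 2.6

Write $\psi_j=\psi_j(\zeta_0)$, $\Psi_t=\sum_{j\ge t}\psi_j\lesssim t^{-d}$ and $\mu=Ey_0^2$. Since $\mu=\omega_0+\mu\Psi_1$ and $\omega_0>0$, we have $\Psi_1<1$. Moreover,
$$
y_t^2-\mu=\sum_{j\ge1}\psi_j(y_{t-j}^2-\mu)+\nu_t .
$$
Stationarity and the von Bahr–Esseen inequality give
$$
\Big\|\sum_t(y_t^2-\mu)\Big\|_a\le\frac1{1-\Psi_1}\Big\|\sum_t\nu_t\Big\|_a\lesssim n^{1/a}.
$$
Summation by parts in (1.2) now yields
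$$
E|r_t-\mu\Psi_t|\lesssim\sum_{k\ge0}(t+k)^{-2-d}(k+1)^{1/a}\lesssim t^{1/a-1-d}.
$$
Also $\hat\mu_n-\mu=O_p(n^{1/a-1})$ and, with probability tending to one,
$$
\Big|\sum_{j\ge t}\psi_j(\hat\zeta_n)-\Psi_t\Big|\lesssim|\hat\zeta_n-\zeta_0|\,t^{-d'}.
$$
Since $1/a-d<1/2$, these three estimates imply $\sum_t|r_t-\hat r_t|=o_p(\sqrt n)$.

Insert $y_t^2=\tilde s_t(\theta_0)+r_t+\nu_t$ in the definition of $\hat\omega_n$. Using Lemma 4.1 and (4.2), we obtain
$$
E[\bar w_0]\sqrt n(\hat\omega_n-\omega_0)+E[\bar w_0X_0]^\top\sqrt n(\hat\zeta_n-\zeta_0)=\frac1{\sqrt n}\sum_t\bar w_t\nu_t+o_p(1).
$$
Adding $\bar b$ times this relation to $\Gamma$ times (2.3) gives the remaining $p$ rows of
$$
J\sqrt n\{(\hat\omega_n,\hat\zeta_n)-\theta_0\}=\frac1{\sqrt n}\sum_t(\eta_t^2-1)\frac{\partial_\theta s_t(\theta_0)}{\sigma_t^2}+o_p(1).
$$
The martingale central limit theorem completes the proof. ∎

## 5. The truncated estimator under power-law weights

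We prove Theorem 2.7. Assumptions 2.2–2.4 hold with $\rho=1$. Write $c,d$ for $c_0,d_0$, and put
$$
\dot s_t=\partial_\theta s_t(\theta_0),\qquad Y_t=\dot s_t/\sigma_t^4,\qquad P_t=\sum_{s=1}^t(Y_s-EY_0).
$$

**Lemma 5.1.** *For every $a\in(1,2)$, $\|P_n\|_a\lesssim n^{1/a}$.*

*Proof.* We use the coupling method of Wu [21]. A prime marks the variables obtained when $\eta_0$ is replaced by an independent copy. The numbers $g_t=\|y_t^2-y_t'^2\|_2$ satisfy
$$
g_t\le\|\eta_0^2\|_2\sum_{j=1}^t\psi_j(\zeta_0)g_{t-j}\qquad(t\ge1),
$$
so $\sum_{t\ge0}g_t<\infty$. The weights and their derivatives are summable. Hence $\|\sigma_t^2-\sigma_t'^2\|_2+\|\dot s_t-\dot s_t'\|_2$ is summable in $t\ge1$.

Since both variances are at least $\omega_0$,
$$
|Y_t-Y_t'|\lesssim|\dot s_t-\dot s_t'|+\frac{|\dot s_t|}{\sigma_t^2}\,|\sigma_t^2-\sigma_t'^2| .
$$
Lemma 4.1 and Hölder's inequality give $\sum_{t\ge1}\|Y_t-Y_t'\|_a<\infty$.

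Finally, write
$$
P_n=\sum_{k\ge1}\sum_t\big(E[Y_t|\mathcal F_{t-k}]-E[Y_t|\mathcal F_{t-k-1}]\big).
$$
Each inner sum is a martingale whose increments have $L^a$ norm at most $\|Y_k-Y_k'\|_a$. The von Bahr–Esseen inequality finishes the proof. ∎

*Proof of Theorem 2.7.* In this proof, almost sure $O(\cdot)$ bounds may have random constants.

*The omitted past.* The ergodic theorem and summation by parts give, a.s.,
$$
r_t\sim At^{-d},\qquad 0\le r_t-r_{t+1}=O(t^{-1-d}),\qquad A:=\mu c/d .
$$
Using also $\log(j/t)\lesssim(j/t)^{d/2}$ for $j\ge t$, we get
$$
\dot r_t:=\partial_\theta(s_t-\tilde s_t)(\theta_0)=-r_t(\log t)\,e_3+O(t^{-d}), \tag{5.1}
$$
where $e_3=(0,0,1)^\top$ is the direction of the parameter $d$. Put
$$
\bar r_n=\frac1n\sum_tr_t\sim\frac{An^{-d}}{1-d},\qquad z_t=r_t-\bar r_n,\qquad\theta_n=(\omega_0+\bar r_n,\zeta_0).
$$
Then $\theta_n$ is $\mathcal F_0$-measurable, $\sum_tz_t=0$, and $z_t=O(t^{-d})$ uniformly in $t\le n$. Moreover,
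$$
\tilde s_t(\theta_n)=\sigma_t^2-z_t,\qquad \partial_\theta\tilde s_t(\theta_n)=\dot s_t-\dot r_t .
$$

*Expansion around $\theta_n$.* The second derivative of the contrast is
$$
\partial_\theta^2\tilde\ell_t=\Big(1-\frac{y_t^2}{\tilde s_t}\Big)\frac{\partial_\theta^2\tilde s_t}{\tilde s_t}+\Big(\frac{2y_t^2}{\tilde s_t}-1\Big)\Big(\frac{\partial_\theta\tilde s_t}{\tilde s_t}\Big)^{\otimes2}.
$$
By Lemma 4.1 and the ergodic theorem, its average tends to $J$ in probability, uniformly on shrinking neighborhoods of $\theta_0$. The matrix $J$ is positive definite because $\Gamma$ is. Since $\tilde\theta_n$ is consistent and $\theta_0$ is interior,
$$
\tilde\theta_n-\theta_n=\{J^{-1}+o_p(1)\}\frac{S_n}n,\qquad S_n=\sum_t(\nu_t+z_t)\frac{\dot s_t-\dot r_t}{(\sigma_t^2-z_t)^2}. \tag{5.2}
$$

*The quasi-score at $\theta_n$.* By Lemma 4.1 and (4.2), the part of $S_n$ containing $\nu_t$ equals $M_n+o_p(\sqrt n)$, where
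$$
M_n=\sum_t(\eta_t^2-1)\frac{\dot s_t}{\sigma_t^2},\qquad \frac{M_n}{\sqrt n}\to^{\mathcal L}\mathcal N_3(0,\kappa J).
$$
For the other part, note that $\sigma_t^2-z_t\ge\omega_0$ and $\sigma_t^2/(\sigma_t^2-z_t)\le1+r_1/\omega_0$. Hence
$$
(\sigma_t^2-z_t)^{-2}=\sigma_t^{-4}\{1+O(|z_t|)\}.
$$
Using (5.1), $\sup_t|\dot r_t|<\infty$ and $E|Y_0|<\infty$, we find that this part equals
$$
\sum_tz_tY_t+e_3B_n+O_p\Big(\sum_tt^{-2d}\Big),\qquad B_n:=\sum_t\frac{z_tr_t\log t}{\sigma_t^4}.
$$
Choose $a\in(1,2)$ with $1/a<1/2+d$. Since $\sum_tz_t=0$, Lemma 5.1 gives
$$
\sum_tz_tY_t=z_nP_n+\sum_{t<n}(r_t-r_{t+1})P_t=O_p(n^{1/a-d})=o_p(\sqrt n).
$$
Altogether,
$$
S_n=M_n+e_3B_n+O_p\Big(\sum_tt^{-2d}\Big)+o_p(\sqrt n). \tag{5.3}
$$

*Conclusion.* If $d>1/4$, then $\sum_tt^{-2d}\log(1+t)=o(\sqrt n)$, so $S_n=M_n+o_p(\sqrt n)$. The $\zeta$-block of $J^{-1}$ is $\Gamma^{-1}$, and (5.2) proves (b).

If $d\le1/4$, the ergodic theorem and summation by parts give
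$$
\frac{B_n}{n^{1-2d}\log n}\to A^2E[\sigma_0^{-4}]\Big(\frac1{1-2d}-\frac1{(1-d)^2}\Big)=\frac{\mu^2c^2E\sigma_0^{-4}}{(1-2d)(1-d)^2}\quad\text{a.s.}
$$
All other terms in (5.3) are $o_p(n^{1-2d}\log n)$. Hence (5.2) proves (c).

If $d<1/2$, both cases give $\tilde\theta_n-\theta_n=o_p(n^{-d})$, and the first claim of (a) follows from $n^d\bar r_n\to A/(1-d)$. If $d=1/2$, then $\sqrt n\,\bar r_n\to4\mu c$ and $\sqrt n(\tilde\theta_n-\theta_n)\to^{\mathcal L}\mathcal N_3(0,\kappa J^{-1})$. This gives the second claim. ∎
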